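\documentclass[twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\proofheader}[1]{\medskip\noindent\textsc{#1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hone}{\mathcal{H}_1}
\newcommand{\Htwo}{\mathcal{H}_2}
\newcommand{\Hpast}{\mathcal{H}_2^-}
\newcommand{\Hinf}{\mathcal{H}_\infty}
\newcommand{\Lone}{\mathcal{L}_1}
\newcommand{\Ltwo}{\mathcal{L}_2}
\newcommand{\Linf}{\mathcal{L}_\infty}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\Jlti}{J_{\mathrm{LTI}}}
\newcommand{\Jlin}{J_{\mathrm{lin}}}
\newcommand{\Jall}{J_{\mathrm{all}}}
\newcommand{\smin}{s_{\min}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{When Is Linear Joint Source-Channel Coding with Delay Constraint Optimal?}
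\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stationary remote Gaussian source is to be reproduced, with a fixed delay and under mean-square distortion, at the output of a Gaussian channel without feedback. Johannesson, Rantzer, Bernhardsson and Ghulchak obtained the best linear time-invariant (LTI) code for this problem from a convex program. Here that code is compared with all causal codes. For any number of parallel additive white Gaussian noise channels, an explicit matching condition is shown to be necessary and sufficient for an LTI code to be optimal. Under the assumptions made earlier for vector signals, the convex program is also shown to give the least distortion of all linear codes, time-varying ones included. In particular, if a directly observed scalar source is not white, then nonlinear codes are strictly better than linear ones at every delay and every signal-to-noise ratio. With colored noise, an LTI code can be optimal without using the channel at capacity. Finally, the LTI design problem is shown to become NP-hard if either of the two assumptions on the vector channel is dropped.
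\end{abstract}

\section{Introduction}
\IEEEPARstart{S}{hannon's} bound on the distortion of a communication system is generally approached only with unbounded delay. A famous exception is a white Gaussian source on an additive white Gaussian noise (AWGN) channel, where it suffices to scale each sample \cite{goblick}. If the source has memory, or if the source and the channel differ in dimension, the best code that respects a given delay is unknown. Linear codes are the usual substitute.

The best linear time-invariant (LTI) code was found by Johannesson, Rantzer, Bernhardsson and Ghulchak \cite{jrbg}. Up to a constant, its distortion is the minimum over $X\in\Htwo$ of
\begin{equation}\label{eq:psi}
 \psi(X)=\norm{R-X}_2^2+\frac{1}{\sigma^2}\norm{XN}_1^2 ,
\end{equation}
where $R$ describes the source and the delay, $N$ describes the channel noise and $\sigma^2$ is the available power. For vector signals, the result assumes white channel noise and sufficiently many channels. The suboptimality of linear codes, and the extension to vector channels with colored noise, were left as open problems.

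The main result of this paper settles, for AWGN channels, when the restriction to LTI codes is harmless. Let there be $n_t$ channels. Then an LTI code is optimal among \emph{all} causal codes if and only if $R$ is the causal part of a function
\[
 rVU+\Delta ,
\]
where $r$ is a constant, $V$ and $U$ are inner and co-inner of rank $n_t$, and $\Delta$ is orthogonal to both and bounded by $r/\sqrt{1+\sigma^2/n_t}$. No assumption is made on the dimensions, the delay or the signal-to-noise ratio (SNR). In the scalar case the condition says that $|R|$ is constant.

The other restrictions in \cite{jrbg} are examined as well. Time invariance costs nothing when the noise is white and there are sufficiently many channels, so (\ref{eq:psi}) then gives the optimum over all linear codes. The two assumptions on the vector channel, on the other hand, are essential: without either of them the optimal LTI distortion is NP-hard to compute.

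Related work and the idea of the main proof are described below. Sections \ref{sec:notation} and \ref{sec:problem} fix the notation and the problem. Section \ref{sec:optimal} compares LTI codes with nonlinear and with time-varying codes, first for white and then for colored noise. Section \ref{sec:hard} contains the hardness result, and Section \ref{sec:conclusion} states what remains open.

\subsection{Previous Research}
Optimal linear codes for memoryless vector sources were derived in \cite{pilc,lee}, and general conditions for a single-letter code to attain Shannon's bound were given in \cite{gastpar}. A code that misses this bound may still be the best one for its delay, so such results do not decide the present question. The variational conditions of \cite{akyol} do not decide it either, since, as noted there, linear codes always satisfy them in the Gaussian case. Nonlinear codes with clear gains at high SNR are known \cite{akyol,kochman}.

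With noiseless feedback, linear codes are optimal for scalar Gauss--Markov sources \cite{bansal}, and causal rate-distortion functions provide lower bounds \cite{derpich}. Recent work on vector channels with feedback concerns the conditions for bounded error with linear codes \cite{han,jin}. Without feedback, Gattami \cite{gattami} records the optimality of linear filters as open in the vector case. He states that a linear scheme is optimal for a scalar first-order source under a per-symbol power constraint. By Corollary \ref{cor:linear} below, no linear scheme is optimal for such a source under the average power constraint.

Several tools used here are borrowed. Rare pulses of large amplitude are known in channel coding as flash signaling \cite{verdu}. For Witsenhausen's counterexample, a different problem with two scalar decisions, the parameters for which affine laws are optimal were recently determined \cite{lu}, and in \cite{wits} affine laws are excluded by examining large signal values. Averaging over time shifts is a standard way to compare time-varying and time-invariant systems \cite{shamma}. The lower bound in Lemma \ref{lem:converse} is Shannon's argument, applied to a noncausal extension of the source.

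\subsection{Interpretation}
Consider two independent white sources of unit variance and a single AWGN channel. The best linear code sends the first source only, and an extra unit of power would reduce its distortion by $\lambda=(1+\sigma^2)^{-2}$.

Now let the encoder add a pulse, slightly larger than $t\sqrt{1+\sigma^2}$, whenever the second source exceeds a high threshold $t$. The linear code produces such a large output much more rarely than the threshold is exceeded. The decoder can therefore recognize the pulse. Each pulse saves about $t^2$ in distortion, while its energy is worth only about $\lambda t^2(1+\sigma^2)<t^2$. Thus the linear code is not optimal at any SNR.

For sources with memory, the threshold is applied to a linear functional of the past. The main proof shows that if no functional gives a gain, then the code attains an information-theoretic lower bound.

\section{Notation}\label{sec:notation}
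All signals and filter coefficients are real. A sequence $(X_k)_{k\in\mathbb Z}$ of vectors or matrices is identified with the function $\sum_k X_kz^{-k}$ on the unit circle $\T$. The space $\mathcal H_p$ consists of the functions in $\mathcal L_p$ with $X_k=0$ for $k<0$, and $P_+$ deletes the coefficients with $k<0$. The square-summable vector sequences that vanish for $k>0$ form the space $\Hpast$.

Integrals over $\T$ use normalized measure, and relations on $\T$ hold almost everywhere. The norms $\norm{X}_1$, $\norm{X}_2$ and $\norm{X}_\infty$ are based on the trace norm, the Frobenius norm $\norm{\cdot}_F$ and the operator norm, respectively. A function $V\in\Hinf$ is inner if $V^*V=I$, and $U\in\Hinf$ is co-inner if $UU^*=I$. The $T\times T$ block Toeplitz matrix with blocks $X_{k-j}$ is written $X_{[T]}$.

Two classical results will be used. The first is spectral factorization \cite{wiener}: an integrable $\Psi\succeq\varepsilon I$, with $\varepsilon>0$, can be written $\Psi=KK^*$ with $K\in\Htwo$ and $K^{-1}\in\Hinf$, and $K\in\Hinf$ if $\Psi$ is bounded. The second is the matrix version of Nehari's theorem \cite{peller}: if $G\in\Htwo$ has finite Hankel norm
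\[
 \norm{G}_H=\sup\{\norm{P_+Gu}_2: u\in\Hpast,\ \norm{u}_2=1\},
\]
then $\norm{G}_H$ is the minimum of $\|\widetilde G\|_\infty$ over all $\widetilde G\in\Linf$ with $P_+\widetilde G=G$.

\section{Problem Formulation}\label{sec:problem}
The model is that of \cite{jrbg}. The encoder observes the sum of a Gaussian source $s$ and independent Gaussian measurement noise, whose spectral factors are $S$ and $M$. The decoder estimates $Ps$, where for example $P=z^{-d}$, and the error is weighted by $W$. The channel output is
\[
 y=x+Nn ,
\]
where $x$ is the input and $n$ is independent white Gaussian noise with identity covariance. It is assumed that $S,M,P,W^{\pm1},N^{\pm1}\in\Hinf$ and that $SS^*+MM^*\succeq\varepsilon I$. The dimensions of the source, the channel and the error are $n_s$, $n_t$ and $n_e$.

The usual reduction for remote sources \cite{dobrushin,jrbg} simplifies the notation. Let $HH^*=SS^*+MM^*$ with $H^{\pm1}\in\Hinf$. Filtering the observation by $H^{-1}$ gives white Gaussian noise $w$ with identity covariance. The best causal estimate of $WPs$ from $w$ is
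\[
 v=Rw,\qquad R=P_+(WPSS^*H^{-*}).
\]
Its error at time $k$ is independent of everything that the decoder has then seen. It adds the same constant to the distortion of every code, and this constant is omitted. Since $W$ has a causal inverse, the weighted estimate can be regarded as the decoder output $\hat v$.

In a \emph{causal code}, $x_k$ is a measurable function of $(w_j)_{j\le k}$ and $\hat v_k$ is a measurable function of $(y_j)_{j\le k}$. Both may also depend on a shared random key that is independent of $w$ and $n$. With $e=v-\hat v$, the distortion and the power constraint are
\[
 \limsup_{T\to\infty}\frac1T\sum_{k=1}^T\Ex|e_k|^2,\qquad
 \limsup_{T\to\infty}\frac1T\sum_{k=1}^T\Ex|x_k|^2\le\sigma^2,
\]
where $\sigma>0$. The code is \emph{linear} if, for each value of the key, the entries of $x_k$ and $\hat v_k$ lie in the closed linear spans of their arguments. Some lower bounds will hold even \emph{with feedback}, meaning that $x_k$ may also depend on $(n_j)_{j<k}$.

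An \emph{LTI code} is given by $x=Cw$ and $\hat v=Dy$, where $C,D,DC\in\Htwo$. (If $K$ is the spectral factor of $y$, then $DK\in\Hone\cap\Ltwo=\Htwo$, so $\hat v$ is well defined and causal.) Its power is $\norm{C}_2^2$ and its distortion is
\[
 J(C,D)=\norm{R-DC}_2^2+\norm{DN}_2^2 .
\]
The infimal distortions in the three classes are denoted
\[
 \Jall\le\Jlin\le\Jlti .
\]
In this notation, Theorems 1 and 2 of \cite{jrbg} state that
\begin{equation}\label{eq:source}
 \Jlti=\min_{X\in\Htwo}\psi(X)
\end{equation}
if all signals are scalar, or if
\begin{equation}\label{eq:assume}
 N=I\quad\text{and}\quad n_t\ge\min\{n_s,n_e\}.
\end{equation}
In the scalar case with $R\neq0$, they also show that for an optimal pair, $X=DC$ minimizes $\psi$ and
\begin{equation}\label{eq:modulus}
 |C|^2=\sigma^2|XN|/\norm{XN}_1 .
\end{equation}

\section{Optimality Among All Causal Codes}\label{sec:optimal}
A necessary condition for $\Jlti=\Jall$ is derived first. It is valid for any channel noise. For white noise, it is then shown to imply that a lower bound on $\Jall$ is attained.

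\subsection{A Necessary Condition}
For an LTI code, write
\[
 E=R-DC,\qquad \lambda=\norm{DN}_2^2/\sigma^2 .
\]
The number $\lambda$ is the marginal value of power, since
\begin{equation}\label{eq:scale}
 J(\mu C,D/\mu)=J(C,D)+\lambda\sigma^2(\mu^{-2}-1).
\end{equation}

\begin{lem}\label{lem:first}
The infimum $\Jlti$ is attained. If $R\ne0$, every optimal pair has $\norm{C}_2^2=\sigma^2$ and $\lambda>0$. If also $N=I$, then
\begin{equation}\label{eq:first}
 P_+(EC^*)=D,\qquad \norm{Da}_2^2=\lambda\norm{C^*a}_2^2
\end{equation}
for all $a\in\mathbb R^{n_t}$.
\end{lem}
\begin{proof}
A minimizing sequence is bounded in $\Htwo$, so all its coefficients converge along a subsequence. The coefficients of $DC$ and $DN$ are finite sums and converge too. By Fatou's lemma, the limit is feasible and optimal.

If $R\ne0$, there are monomials $C,D$ with $\norm{C}_2=\sigma$ and $\langle R,DC\rangle>0$. Scaling down $D$ shows that $\Jlti<\norm{R}_2^2$. Hence an optimal pair has $C\neq0$ and $D\ne0$, and (\ref{eq:scale}) gives $\norm{C}_2^2=\sigma^2$.

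The first identity in (\ref{eq:first}) follows by differentiating $J$ with respect to each coefficient of $D$. For the second, let $A=I+\epsilon aa^T$. The pair $(AC,DA^{-1})$, rescaled to have power $\sigma^2$, has the same product as $(C,D)$. Its noise term is $\norm{DA^{-1}}_2^2\norm{AC}_2^2/\sigma^2$, and the derivative of this term must vanish at $\epsilon=0$.
\end{proof}

For $u\in\Hpast$, define $\alpha=\sum_j u_j^Tw_j$. Under an LTI code,
\begin{equation}\label{eq:corr}
 \Ex[\alpha y_k]=\Ex[\alpha x_k]=(Cu)_k,\qquad \Ex[\alpha e_k]=(Eu)_k .
\end{equation}
Let $y_-=(y_j)_{j<0}$, and let $\nu=y_0-\Ex[y_0\mid y_-]$ be the innovation. Its covariance is denoted by $\Sigma$, and the smallest eigenvalue of $\Sigma$ by $\smin$.

\begin{lem}[Rare pulses]\label{lem:pulse}
Suppose that $R\ne0$ and that a feasible LTI code has $J(C,D)=\Jall$. Then, for every $u\in\Hpast$,
\begin{equation}\label{eq:pulse}
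 \norm{P_+Eu}_2^2+\lambda\norm{P_+Cu}_2^2\le\lambda\smin\Var(\alpha\mid y_-).
\end{equation}
\end{lem}
\begin{proof}
The right side is continuous in $u$ and the left side is lower semicontinuous. It therefore suffices to consider $u$ with finite support and $\norm{u}_2=1$. Put $\rho=\Var(\alpha\mid y_-)$ and suppose that (\ref{eq:pulse}) fails. Choose $\rho'>\rho$ such that the left side still exceeds $\lambda\smin\rho'$. A better code will be constructed in five steps.

\proofheader{Step 1: The pulse and the test.}
Let $a$ be a unit eigenvector of $\Sigma$ for $\smin$. Put $\pi=\Ex[\alpha(y_0-\nu)]$ and choose the sign of $a$ so that $a^T\pi\le0$. Define a sequence $b$, supported on $0\le k\le k_0$, by
\[
 (Cu+b)_0=\sqrt{\smin\rho'}\,a,\quad (Cu+b)_k=0,\ \ 1\le k\le k_0 .
\]
Let $f\in\Htwo$ be a finitely supported approximation of $P_+Eu-Db$. If $k_0$ is large and the approximation is good, the choice of $\rho'$ ensures that
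\begin{multline}\label{eq:gain}
 \norm{Eu-Db-f}_2^2-\norm{Eu}_2^2\\
 +\lambda\left(\norm{Cu+b}_2^2-\norm{Cu}_2^2\right)<0 .
\end{multline}

Next, put $h=\sqrt{\rho'/\smin}\,a$ and $Z=\Ex[\alpha\mid y_-]+h^T\nu$. Then $\Var Z=1-\rho+\rho'>1$. By (\ref{eq:corr}),
\begin{align*}
 \Ex[\alpha Z]+h^Tb_0&=1-\rho+h^T\big((Cu+b)_0-\pi\big)\\
 &\ge\Var Z>\sqrt{\Var Z}.
\end{align*}
The variable $Z-h^Ty_0$ lies in the closed span of $y_-$. Approximate it by a finite linear combination, and normalize. This gives a finitely supported $g\in\Hpast$ such that $\beta=\sum_jg_j^Ty_j$ has unit variance and
\[
 c:=\Ex[\alpha\beta]+g_0^Tb_0>1 .
\]
Fix $\tau$ with $1<\tau<c$.

\proofheader{Step 2: The code.}
For a threshold $t>0$, define
\begin{gather*}
 A=\sgn(\alpha)\,1\{|\alpha|>t\},\qquad \beta'=\beta+tAg_0^Tb_0,\\
 B=\sgn(\beta')\,1\{|\beta'|>\tau t\}.
\end{gather*}
Let the period $L$ exceed the combined length of the time intervals, each taken to include $0$, that support $u,b,f$ and $g$. A superscript $(i)$ denotes a shift forward in time by $iL$. The new encoder sends
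\[
 x'=x+t\sum_{i\ge1}A^{(i)}b^{(i)} .
\]
The test $g^{(i)}$ meets only the first sample of the $i$th pulse. Applied to the new output $y'$, it returns $\beta'^{(i)}$. Hence the decoder knows $B^{(i)}$ at time $iL$, and it puts out
\[
 \hat v'=Dy'+t\sum_{i\ge1}B^{(i)}f^{(i)} .
\]
This code is causal, and its error is
\begin{equation}\label{eq:newerror}
 e'=e-t\sum_{i\ge1}\left(A^{(i)}(Db)^{(i)}+B^{(i)}f^{(i)}\right).
\end{equation}

\proofheader{Step 3: The effect of one pulse.}
Let $p=\Pr(|\alpha|>t)$ and let $t\to\infty$. Then $\Ex[A\alpha]=tp(1+o(1))$, and
\begin{equation}\label{eq:detect}
 \Pr(A\ne B)=o(p).
\end{equation}
To see (\ref{eq:detect}), note first that the event $A=0$, $B\ne0$ requires $|\beta|>\tau t$. This has probability $o(p)$, since $\tau>1$. Next, conditionally on $\alpha>t$, the ratio $\alpha/t$ tends to $1$ in probability, while $\beta-\Ex[\alpha\beta]\alpha$ is independent of $\alpha$. Thus $\beta'/t\to c>\tau$, and $B=1$ with conditional probability tending to one. The case $\alpha<-t$ is symmetric.

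If $G$ is centered and jointly Gaussian with $\alpha$, then $\Ex[AG]=\Ex[A\alpha]\Ex[\alpha G]$. Moreover, for a constant $c'>\sqrt{\Var G}$,
\begin{multline*}
 |\Ex[(B-A)G]|\le2c't\Pr(A\ne B)\\
 +2\,\Ex\big[|G|\,1\{|G|>c't\}\big]=o(tp).
\end{multline*}
Together with (\ref{eq:corr}), these facts give the change in energy caused by a single pulse,
\begin{align*}
 \delta_P&:=2t\sum_k\Ex[Ax_k^T]b_k+t^2p\norm{b}_2^2\\
 &=t^2p\left(\norm{Cu+b}_2^2-\norm{Cu}_2^2+o(1)\right),
\end{align*}
and the change in total squared error,
\begin{align*}
 \delta_J&:=-2t\sum_k\Ex\big[e_k^T(A(Db)_k+Bf_k)\big]\\
 &\qquad+t^2\,\Ex\norm{A\,Db+Bf}_2^2\\
 &=t^2p\left(\norm{Eu-Db-f}_2^2-\norm{Eu}_2^2+o(1)\right).
\end{align*}
The series converges absolutely, because $f$ has finite support and $Eu,Db\in\Ltwo$. By (\ref{eq:gain}), $t$ can now be fixed so that
\begin{equation}\label{eq:net}
 \delta_J+\lambda\delta_P<0 .
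\end{equation}

\proofheader{Step 4: The effect of all pulses.}
The pulses do not overlap, so the new code has power $\sigma^2+\delta_P/L$. Expand the square in (\ref{eq:newerror}). The terms that involve a single index $i$ contribute $\delta_J/L$ to the distortion.

The variables $A^{(i)}$ are independent and centered, and the sequences $f^{(i)}$ have disjoint supports. The only remaining terms are thus the products of $B^{(i)}f^{(i)}$ with $\sum_{j<i}A^{(j)}(Db)^{(j)}$. By the Cauchy--Schwarz inequality, their contribution for each $i$ is at most
\[
 2t^2\norm{f}_2\Big(p\sum_{k\ge L}|(Db)_k|^2\Big)^{1/2}.
\]
This tends to zero as $L\to\infty$. The new distortion is therefore at most $J(C,D)+(\delta_J+o(1))/L$.

\proofheader{Step 5: Restoring the power.}
Apply the same construction to $(\mu C,D/\mu)$, keeping $u,b,f,g,\tau$ and $t$ fixed. The quantities $\delta_P(\mu)$ and $\delta_J(\mu)$ are continuous at and near $\mu=1$, by dominated convergence. The $o(1)$ term of Step 4 is uniform there. For large $L$, the equation
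\[
 \mu^2\sigma^2+\delta_P(\mu)/L=\sigma^2
\]
has a solution $\mu_L$, with $\mu_L\to1$. The resulting code is feasible. By (\ref{eq:scale}), its distortion is at most
\[
 J(C,D)+\big(\lambda\delta_P+\delta_J+o(1)\big)/L .
\]
By (\ref{eq:net}), this is less than $\Jall$ for large $L$, which is a contradiction.
\end{proof}

\subsection{White Channel Noise}
In this subsection $N=I$, and
\[
 \kappa=\sigma^2/n_t
\]
denotes the SNR per channel. A causal code cannot predict future values of $w$. Any anticausal part may therefore be added to $R$ before Shannon's argument is applied.

\begin{lem}[Lower bound]\label{lem:converse}
Suppose that $\widetilde R\in\Linf$, $P_+\widetilde R=R$ and
\[
 \widetilde R^*\widetilde R\preceq\theta(I+\kappa\Pi)\text{ on }\T,
\]
where $\theta\geq0$ and the values of $\Pi$ are orthogonal projections of constant rank $q$. Then every feasible causal code, even with feedback, has distortion at least
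\[
 \norm{R}_2^2-\theta\big(q\kappa+(n_t-q)\log(1+\kappa)\big).
\]
\end{lem}
\begin{proof}
Fix $T$, and let $\mathbf w,\mathbf y,\mathbf e$ be the signals at times $1,\dots,T$, stacked into vectors. Let $\mathcal G$ be generated by the key and $(w_j,n_j)_{j\le0}$. Then $\mathbf e=R_{[T]}\mathbf w-\mathbf m$, where $\mathbf m$ is determined by $\mathcal G$ and $\mathbf y$.

The $k$th block of $(\widetilde R_{[T]}-R_{[T]})\mathbf w$ involves only $w_j$ with $j>k$, so it is independent of $e_k$. Hence
\[
 \Ex|\mathbf e|^2=\Ex|\widetilde R_{[T]}\mathbf w-\mathbf m|^2-\|\widetilde R_{[T]}\|_F^2+\|R_{[T]}\|_F^2 .
\]
Let $\Omega\preceq I$ be the covariance of $\mathbf w-\Ex[\mathbf w\mid\mathbf y,\mathcal G]$. The first term on the right is at least $\tr(\widetilde R_{[T]}^T\widetilde R_{[T]}\Omega)$. With $Y=I+\kappa\Pi_{[T]}$, one has $\widetilde R_{[T]}^T\widetilde R_{[T]}\preceq(\widetilde R^*\widetilde R)_{[T]}\preceq\theta Y$. Therefore
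\begin{equation}\label{eq:trace}
 \Ex|\mathbf e|^2\ge\|R_{[T]}\|_F^2-\theta\tr\big(Y(I-\Omega)\big).
\end{equation}

Let $\kappa_T$ be the average power per channel during these $T$ steps. The Gaussian maximum entropy bound, applied to $\mathbf w$ and to $\mathbf y$, gives
\[
 -\log\det\Omega\le2I(\mathbf w;\mathbf y\mid\mathcal G)\le n_tT\log(1+\kappa_T).
\]
The eigenvalues of $\Pi_{[T]}$ lie in $[0,1]$ and sum to $qT$. By concavity, $\log\det Y\ge qT\log(1+\kappa)$. Finally, $\tr(Y\Omega-I)\ge\log\det(Y\Omega)$. Thus
\begin{multline*}
 \tr\big(Y(I-\Omega)\big)\le\tr(Y-I)-\log\det Y-\log\det\Omega\\
 \le T\big(q\kappa-q\log(1+\kappa)+n_t\log(1+\kappa_T)\big).
\end{multline*}
Insert this in (\ref{eq:trace}), divide by $T$ and let $T\to\infty$.
\end{proof}

Say that $R$ is \emph{matched} to the channel if there are $r>0$, an inner $n_e\times n_t$ function $V$, a co-inner $n_t\times n_s$ function $U$ and $\Delta\in\Linf$ such that
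\begin{equation}\label{eq:matched}
\begin{gathered}
 R=P_+(rVU+\Delta),\\
 V^*\Delta=0,\quad \Delta U^*=0,\quad \norm{\Delta}_\infty^2\le\frac{r^2}{1+\kappa}.
\end{gathered}
\end{equation}
The main result can now be stated.

\begin{thm}\label{thm:main}
Suppose that $N=I$ and $R\ne0$, and let $\sigma,n_s,n_t,n_e$ be arbitrary. Then $\Jlti=\Jall$ if and only if $R$ is matched to the channel. In that case the code
\begin{equation}\label{eq:code}
 C=\sqrt\kappa\,U,\qquad D=\frac{r\sqrt\kappa}{1+\kappa}\,V
\end{equation}
is optimal, even among codes with feedback, and
\[
 \Jall=\norm{R}_2^2-\frac{r^2\sigma^2}{1+\kappa}.
\]
\end{thm}
\begin{proof}
Suppose that (\ref{eq:matched}) holds. Put $\widetilde R=rVU+\Delta$, $\Pi=U^*U$ and $\theta=r^2/(1+\kappa)$. Then
\[
 \widetilde R^*\widetilde R=r^2\Pi+\Delta^*\Delta\preceq r^2\Pi+\theta(I-\Pi)=\theta(I+\kappa\Pi).
\]
Lemma \ref{lem:converse}, with $q=n_t$, gives the lower bound $\norm{R}_2^2-\theta\sigma^2$. Since $\langle R,VU\rangle=\langle\widetilde R,VU\rangle=rn_t$, direct substitution shows that (\ref{eq:code}) attains it.

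Conversely, suppose that $\Jlti=\Jall$. Let $(C,D)$ be an optimal pair, as in Lemma \ref{lem:first}.

\proofheader{The channel input is white:}
Let $Q$ be the covariance of $x_0$. Let $q_1>0$ be its largest eigenvalue, with unit eigenvector $a$. Apply Lemma \ref{lem:pulse} to $u=C^*a$, for which $\alpha=a^Tx_0$. By (\ref{eq:first}),
\[
 \norm{P_+Eu}_2^2=\norm{Da}_2^2=\lambda q_1 .
\]
Also $(Cu)_0=Qa$, so $\norm{P_+Cu}_2^2\ge q_1^2$. Since $\Sigma\preceq I+Q$,
\[
 \Var(\alpha\mid y_-)=a^T(\Sigma-I)a\le q_1 .
\]
Thus (\ref{eq:pulse}) gives $\smin\ge1+q_1$, and
\[
 (1+q_1)I\preceq\Sigma\preceq I+Q\preceq(1+q_1)I .
\]
Equality holds throughout. Hence $Q=\kappa I$, and $y_0$ is independent of $y_-$. It follows that $CC^*=\kappa I$, so $U=C/\sqrt\kappa$ is co-inner.

\proofheader{The error has a bounded extension:}
Since $y$ is white, $\smin=1+\kappa$. By (\ref{eq:corr}), every $u\in\Hpast$ has
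\[
 \Var(\alpha\mid y_-)=\norm{u}_2^2-\frac1{1+\kappa}\sum_{k<0}|(Cu)_k|^2 .
\]
Inequality (\ref{eq:pulse}) then becomes
\[
 \norm{P_+Eu}_2^2\le\langle u,\Psi u\rangle,\qquad \Psi=\lambda\big((1+\kappa)I-\kappa U^*U\big).
\]
Factor $\Psi=KK^*$ with $K^{\pm1}\in\Hinf$. Multiplication by $K^*$ maps $\Hpast$ onto itself, so $G=P_+(EK^{-*})$ has $\norm{G}_H\le1$. Take $\widetilde G$ from Nehari's theorem and put $\Phi=\widetilde GK^*$. Then
\begin{equation}\label{eq:phi}
 P_+\Phi=E,\qquad\Phi^*\Phi\preceq\Psi .
\end{equation}

\proofheader{The extension splits:}
By (\ref{eq:phi}), $(\Phi C^*)^*(\Phi C^*)\preceq\lambda\kappa I$. By (\ref{eq:first}), $P_+(\Phi C^*)=D$. Hence
\[
 \lambda\kappa n_t=\norm{D}_2^2\le\norm{\Phi C^*}_2^2\le\lambda\kappa n_t .
\]
This forces $\Phi C^*=D$ and $D^*D=\lambda\kappa I$. Thus $V=D/\sqrt{\lambda\kappa}$ is inner and $\Phi U^*=\sqrt\lambda V$.

The matrix $\Psi-\Phi^*\Phi$ is positive semidefinite, and $U(\Psi-\Phi^*\Phi)U^*=0$. Therefore $\Phi^*\Phi U^*=\Psi U^*=\lambda U^*$, which means that $V^*\Phi=\sqrt\lambda U$. The function
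\[
 \Delta=\Phi-\sqrt\lambda VU=\Phi(I-U^*U)
\]
consequently satisfies $V^*\Delta=0$, $\Delta U^*=0$ and $\norm{\Delta}_\infty^2\le\lambda(1+\kappa)$. Finally,
\[
 R=P_+(\Phi+DC)=P_+\big((1+\kappa)\sqrt\lambda\,VU+\Delta\big).
\]
This is (\ref{eq:matched}) with $r=(1+\kappa)\sqrt\lambda$.
\end{proof}

\begin{rem}
If $R$ is constant, then $rV=P_+(RU^*)$ and $rU=P_+(V^*R)$ are constant, and $\Delta$ may be replaced by $\Delta_0$. Matching then means that the $n_t$ largest singular values of $R$ equal $r$, and that the others are at most $r/\sqrt{1+\kappa}$.
\end{rem}

\begin{rem}
Matching is weaker than attaining Shannon's bound. With one channel, $R=\diag(r,R_2)$ is matched as soon as $\norm{R_2}_H^2\le r^2/(1+\sigma^2)$. Reverse water-filling would require the same inequality for $\norm{R_2}_\infty$, which is generally larger.
\end{rem}

Although LTI codes are seldom optimal, they are always optimal to first order at low SNR.

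\begin{cor}\label{cor:low}
If $N=I$, then, as $\sigma\to0$, both $\Jlti$ and $\Jall$ equal
\[
 \norm{R}_2^2-\sigma^2\norm{R}_H^2+o(\sigma^2).
\]
\end{cor}
\begin{proof}
Nehari's theorem and Lemma \ref{lem:converse}, with $q=0$, give $\Jall\ge\norm{R}_2^2-\sigma^2\norm{R}_H^2$. For the upper bound, take finitely supported $u\in\Hpast$ and $f\in\Htwo$ with $\norm{u}_2=1$. Use $C=\sigma u^*$ and $D=\sigma f$ on one channel. The distortion is
\[
 \norm{R}_2^2-\sigma^2\big(2\langle Ru,f\rangle-\norm{f}_2^2\big)+O(\sigma^4),
\]
and the supremum of the bracket over $u$ and $f$ is $\norm{R}_H^2$.
\end{proof}

\subsection{Time-Varying Linear Codes}
The next theorem extends the optimality in (\ref{eq:source}) from LTI codes to all linear codes.

\begin{thm}\label{thm:ltv}
If (\ref{eq:assume}) holds, then
\[
 \Jlin=\Jlti=\min_{X\in\Htwo}\psi(X).
\]
\end{thm}
\begin{proof}
Consider a feasible linear code with finite distortion, and fix $T$ and the key. Apart from terms that depend on $(w_j,n_j)_{j\le0}$, the encoder and the decoder act at times $1,\dots,T$ as block lower triangular matrices $\mathbf C$ and $\mathbf D$. By orthogonality, the total energy is at least $\norm{\mathbf C}_F^2$, and the total squared error is at least
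\[
 \|R_{[T]}-\mathbf{DC}\|_F^2+\norm{\mathbf D}_F^2 .
\]

For a block lower triangular matrix $\mathbf K$, define the polynomial
\[
 \mathcal A(\mathbf K)=\frac1T\sum_{k,j}\mathbf K_{kj}z^{-(k-j)}\in\Htwo .
\]
The Cauchy--Schwarz inequality on each diagonal gives $\norm{\mathcal A(\mathbf K)}_2^2\le\norm{\mathbf K}_F^2/T$. Furthermore,
\[
 \mathcal A(\mathbf{DC})=\frac1T\Big(\sum_kz^{-k}\mathbf D_{k\cdot}\Big)\Big(\sum_jz^{j}\mathbf C_{\cdot j}\Big),
\]
where $\mathbf D_{k\cdot}$ is a block row and $\mathbf C_{\cdot j}$ is a block column. Hence $\norm{\mathcal A(\mathbf{DC})}_1\le\norm{\mathbf D}_F\norm{\mathbf C}_F/T$.

Let $X^{(T)}$ be the mean of $\mathcal A(\mathbf{DC})$ over the key. Let $\sigma_T^2$ be the larger of $\sigma^2$ and the average power up to time $T$. By Jensen's and the Cauchy--Schwarz inequalities,
\[
 \frac1T\sum_{k=1}^T\Ex|e_k|^2\ge\big\|\mathcal A(R_{[T]})-X^{(T)}\big\|_2^2+\frac{\|X^{(T)}\|_1^2}{\sigma_T^2}.
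\]
Here $\sigma_T\to\sigma$, and the Fej\'er mean $\mathcal A(R_{[T]})$ tends to $R$ in $\Htwo$. The inequality also shows that $X^{(T)}$ stays bounded in $\Htwo$. Its right side is therefore $\psi(X^{(T)})+o(1)$. Thus $\Jlin\ge\min\psi$, and (\ref{eq:source}) completes the proof.
\end{proof}

\begin{cor}\label{cor:linear}
Suppose that (\ref{eq:assume}) holds and $R\ne0$. Then $\Jlin=\Jall$ if and only if $R=rVU$, with $r,V,U$ as in (\ref{eq:matched}). In the scalar case, this holds if and only if $|R|$ is constant. In particular, if $M=0$, $W=1$, $P=z^{-d}$ and the scalar source is not white, then
\[
 \Jall<\Jlin\quad\text{for all }d\ge0\text{ and }\sigma>0 .
\]
\end{cor}
\begin{proof}
Combine Theorems \ref{thm:main} and \ref{thm:ltv}. Matching requires $n_t\le\min\{n_s,n_e\}$. Under (\ref{eq:assume}), $U$ or $V$ is then square, so $\Delta=0$. In the last case, $R=z^{-d}H$ and $|R|=|S|$.
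\end{proof}

\subsection{Colored Channel Noise}
On an AWGN channel, Theorem \ref{thm:main} shows that an LTI code can be optimal only if its input achieves capacity. With colored noise, linear codes are still generally suboptimal at high SNR. However, they can also be optimal for a different reason.

\begin{thm}\label{thm:colored}
Suppose that all signals are scalar.
\begin{enumerate}
\item If $|RN|$ is not constant, then $\Jall<\Jlti$ for all sufficiently large $\sigma$.
\item Let $N$ and $\sigma$ be arbitrary, and let $R=N_0+\sigma^2N^{-1}$, where $N_0$ is the constant coefficient of $N$. Then the code $C=\sigma$, $D=\sigma N^{-1}$ is optimal among all causal codes, even with feedback.
\end{enumerate}
\end{thm}
\begin{proof}
For the first part, suppose that $\Jall=\Jlti$ along a sequence $\sigma\to\infty$. Apply Lemma \ref{lem:pulse} with $\alpha=w_0$, that is, $u=1$. Together with the Szeg\H o--Kolmogorov formula for the innovation variance, it gives
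\[
 \sigma^2\le\smin=\exp\int_\T\log\big(|C|^2+|N|^2\big).
\]
Since $\norm{R-DC}_2^2\le\psi(R)\to0$, it follows from (\ref{eq:modulus}) that $|C|^2/\sigma^2$ tends in $\Lone$ to $\phi=|RN|/\norm{RN}_1$. Hence $\int_\T\log(\phi+\epsilon)\ge0$ for every $\epsilon>0$. Thus $\int_\T\log\phi\ge0=\log\int_\T\phi$, and $\phi$ is constant by Jensen's inequality. This is a contradiction.

For the second part, the stated code has $e_k=N_0w_k-\sigma n_k$ and distortion $N_0^2+\sigma^2$. Now take any code, and reveal the key and $(w_j,n_j)_{j<k}$ to the decoder at time $k$. The unknown part of $v_k$ is then $R_0w_k$, where $R_0=N_0+\sigma^2/N_0$. The only new observation is $x_k+N_0n_k$. Shannon's bound for one channel use gives
\[
 \Ex e_k^2\ge\frac{R_0^2}{1+\Ex x_k^2/N_0^2}.
\]
The right side is convex and decreasing in the power. The distortion is therefore at least $R_0^2/(1+\sigma^2/N_0^2)=N_0^2+\sigma^2$.
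\end{proof}

\begin{rem}
The second case arises with $S=W=1$, $M=0$ and $P=R$. The optimal input is white, so it does not achieve capacity unless $N$ is constant. The memory of the channel supplies exactly the prediction that the decoder needs.
\end{rem}

\begin{rem}
Theorem \ref{thm:ltv} fails for colored noise. Multiplying the channel input and output by $(-1)^k$ replaces $N(z)$ by $N(-z)$, and (\ref{eq:source}) gives $\sigma^2\Jlti\to\norm{RN}_1^2$ as $\sigma\to\infty$. For $R=N=1+z^{-1}/2$, this modulation lowers $\norm{RN}_1$ from $5/4$ to at most $\sqrt{17}/4$.
\end{rem}

\subsection{Example}
The numerical example in \cite{jrbg} has $S=1/(z-0.9)$, $M=0$, $W=N=1$ and $P=z^{-d}$. By Corollary \ref{cor:linear}, no linear code improves on the optimal LTI code, while nonlinear codes do so for every $d$ and $\sigma$.

For $d=0$, the Hankel matrix of $R$ has entries $0.9^{i+j}$ and norm $1/0.19$. By Corollary \ref{cor:low}, the best causal code reduces the distortion by about $27.7\sigma^2$ at low SNR, and so does the best LTI code. Without a delay constraint, the reduction is about $\norm{R}_\infty^2\sigma^2=100\sigma^2$. To first order, this difference is entirely due to the delay constraint.

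\section{Complexity of the Vector Case}\label{sec:hard}
It remains to ask whether (\ref{eq:source}) has a tractable extension when (\ref{eq:assume}) fails. The following theorem rules this out unless $\mathrm P=\mathrm{NP}$. It applies already to memoryless channels with unequal noise variances.

\begin{thm}\label{thm:hard}
Let the input consist of a finite impulse response matrix $R$ with integer coefficients, and positive integers $\sigma$ and $1/\epsilon$, all written in unary. Computing $\Jlti$ to within $\epsilon$ is NP-hard in each of the following cases:
\begin{enumerate}
\item $n_t=1$ and $N=1$;
\item $n_t=n_s$ and $N=\diag(1,\sigma^4,\dots,\sigma^4)$.
\end{enumerate}
\end{thm}
\begin{proof}
Any such $R$ arises with $S=I$, $M=0$, $W=I$ and $P=R$. The reduction is from one-in-three satisfiability without negated literals, which is NP-complete \cite[Problem LO4]{garey}. With $\ell$ variables, this problem asks for $\xi_0,\dots,\xi_\ell\in\{\pm1\}$ such that
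\begin{equation}\label{eq:sat}
 \xi_0+\xi_i+\xi_j+\xi_k=0\quad\text{for each clause }\{i,j,k\}.
\end{equation}

\proofheader{Step 1: The source.}
Let $n_s=2\ell+1$ and write $u=(a_0,\dots,a_\ell,b_1,\dots,b_\ell)^T$. Define a matrix $Q(z)$ by letting $Qu$ have the entries
\begin{gather*}
 b_i-a_i+a_0-z^ia_i-z^ia_0,\qquad 1\le i\le\ell,\\
 a_0+a_i+a_j+a_k,\qquad\{i,j,k\}\text{ a clause}.
\end{gather*}
Each entry is a sum of $h\le5$ terms $t_1,\dots,t_h$, and each term is a coordinate of $u$ times $\pm z^i$, with $0\le i\le\ell$. Note that
\[
 \sum_{i<j}|t_i-t_j|^2=h\sum_i|t_i|^2-\Big|\sum_it_i\Big|^2 .
\]
Take all the differences $t_i-t_j$, for all entries, as the entries of $Fu$. Then $F^*F+Q^*Q$ is a constant diagonal integer matrix. After appending unit rows to $F$, it can be arranged that
\[
 |Fu|^2=m|u|^2-|a|^2-|Qu|^2\text{ on }\T,
\]
for an integer $m$ of polynomial size. Define $R$ by letting $Ru$ consist of $z^{-2\ell}Fu$ and $a$. This matrix is causal, with degree at most $2\ell$ in $z^{-1}$.

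Let $u\in\Hpast$ have $\norm{u}_2=1$, and let $\xi$ be the constant coefficient of $a$. Then
\begin{equation}\label{eq:penalty}
 \norm{P_+Ru}_2^2\le m-\norm{Qu}_2^2-\norm{a-\xi}_2^2 ,
\end{equation}
with equality if $u$ has degree at most $\ell$ in $z$. Put
\[
 \gamma=\sup\{\norm{P_+Ru}_2^2:u\in\Hpast,\ |u|=1\text{ on }\T\}.
\]

\proofheader{Step 2: The gap.}
For $\xi\in\mathbb R^{\ell+1}$, let $u_\xi$ have $a=\xi$ and $b_i=\xi_i-\xi_0+z^i(\xi_i+\xi_0)$. On $\T$,
\begin{multline}\label{eq:uxi}
 |u_\xi|^2=(2\ell+1)\xi_0^2+3\sum_{i\ge1}\xi_i^2\\
 +\sum_{i\ge1}(\xi_i^2-\xi_0^2)(z^i+z^{-i}).
\end{multline}
If $\xi$ solves (\ref{eq:sat}), then $u_\xi/\sqrt{5\ell+1}$ shows that $\gamma=m$.

Conversely, let $\delta=10^{-3}\ell^{-2}$ and suppose that $\gamma>m-\delta^2$. By (\ref{eq:penalty}), some $u$ with $|u|=1$ has $\norm{Qu}_2\le\delta$ and $\norm{a-\xi}_2\le\delta$. Then $\norm{u-u_\xi}_2\le\delta':=6\sqrt\ell\,\delta$, and hence $\norm{|u_\xi|^2-1}_1\le3\delta'$. Comparing Fourier coefficients in (\ref{eq:uxi}) gives
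\[
 |\xi_i^2-\xi_0^2|\le3\delta',\qquad|(5\ell+1)\xi_0^2-1|\le12\ell\delta' .
\]
In particular, $\xi_0^2\ge1/(7\ell)$, no $\xi_i$ is zero, and $\big||\xi_i|-|\xi_0|\big|\le3\delta'/|\xi_0|$. For each clause, the constant coefficient of $Qu$ gives $|\xi_0+\xi_i+\xi_j+\xi_k|\le\delta$. The sum of the four signs therefore has magnitude at most
\[
 \delta/|\xi_0|+9\delta'/\xi_0^2<1 .
\]
Being an integer, it is zero. So the signs solve (\ref{eq:sat}), and an unsolvable instance has $\gamma\le m-\delta^2$.

\proofheader{Step 3: The distortion.}
Put $J_\infty=\norm{R}_2^2-\gamma$. If $|u|=1$, the code $C=\sigma u^*$, $D=P_+(Ru)/\sigma$ can be used on the first channel. In both cases, this shows that
\[
 \Jlti\le J_\infty+\norm{R}_2^2/\sigma^2 .
\]

Next, let $D_1\in\Htwo$ be a column and $C_1\in\Htwo$ a nonzero row, with $D_1C_1\in\Htwo$. Moving a scalar outer factor from $C_1$ to $D_1$ gives $D_1C_1=fu^*$, where $f\in\Htwo$, $u\in\Hpast$ and $|u|=1$. Hence
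\begin{equation}\label{eq:rankone}
 \norm{R-D_1C_1}_2^2=\norm{R}_2^2-2\langle Ru,f\rangle+\norm{f}_2^2\ge J_\infty .
\end{equation}
The lower bound is trivial if $C_1=0$. In the first case it follows that $\Jlti\ge J_\infty$.

In the second case, write an optimal product as $DC=D_1C_1+Y$, where $Y$ is the contribution of the noisier channels. Since $\norm{DN}_2\le\norm{R}_2$, one has $\norm{Y}_1\le\norm{R}_2/\sigma^3$. This also bounds the Frobenius norm of every coefficient of $Y$. Let $X^\circ$ be obtained from $X$ by multiplying $X_k$ by $(1-\sigma^{-2})^k$. This operation preserves products and is a contraction on $\Htwo$. Moreover,
\[
 \norm{Y^\circ}_2\le\norm{R}_2/\sigma^2,\qquad\norm{R-R^\circ}_2\le2\ell\norm{R}_2/\sigma^2 .
\]
Applying (\ref{eq:rankone}) to $D_1^\circ C_1^\circ$ gives
\[
 \sqrt{J_\infty}\le\sqrt{\Jlti}+(2\ell+1)\norm{R}_2/\sigma^2 .
\]

In both cases, then, $|\Jlti-J_\infty|\le(4\ell+2)\norm{R}_2^2/\sigma^2$. An integer $\sigma$ of polynomial size makes this at most $\delta^2/8$. With $\epsilon=\delta^2/8$, an approximation of $\Jlti$ determines $\gamma$ to within $\delta^2/4$. By Step 2, this decides (\ref{eq:sat}).
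\end{proof}

\section{Conclusion}\label{sec:conclusion}
For parallel AWGN channels, the matching condition (\ref{eq:matched}) has been shown to decide whether an LTI code is optimal among all causal codes. With sufficiently many channels, the convex program of \cite{jrbg} gives the optimum over all linear codes, and the same condition decides whether any of them is optimal. The two assumptions on the vector channel cannot be dropped without making the LTI problem NP-hard.

Some questions remain open. The pulses used here are very rare, and the proof gives no useful estimate of $\Jlti-\Jall$. The value of $\Jall$ for an unmatched source is not determined. With too few channels, it has not been decided whether a time-varying linear code can be optimal when no LTI code is. For colored noise, Lemma \ref{lem:pulse} gives a necessary condition and Theorem \ref{thm:colored} gives a family of optimal LTI codes, but a complete characterization has not been obtained.

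\end{document}
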